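\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\col}{\Omega}
\newcommand{\SigmaI}{\Sigma_I}
\newcommand{\SigmaO}{\Sigma_O}
\newcommand{\delaygame}[1]{\Gamma_{\!f}(#1)}
\newcommand{\exptime}{\textnormal{\textsc{ExpTime}}}

\title{Solving Delay Games by Asking Yes/No Questions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a delay game, one player sees some of her opponent's future moves before she makes her own. Klein and Zimmermann proved that delay games given by deterministic parity automata can be solved in exponential time, and that lookahead $2^{n^2k+1}$ suffices for automata with $n$ states and $k$ colors.

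We derive both results from one short argument. It replaces the transition profiles of earlier proofs by yes/no questions about the current state, which may be answered late. The argument also lowers the bound on the lookahead to $(2nk+1)4^{nk}$. For every fixed $k \ge 2$, this is optimal up to a constant factor in the exponent.
\end{abstract}

\section{Introduction}

A controller that runs forever has to produce a correct stream of outputs for every stream of inputs. Its construction amounts to solving an infinite game between an input player and an output player. B\"uchi and Landweber~\cite{BL} showed how to do so when the specification is $\omega$-regular and the players alternate letter by letter.

\subsection{Delay Games.}
In a delay game, the output may lag behind the input, so the output player knows part of the future when she commits to a letter. A delay function prescribes the initial lag and its growth. Two problems arise: to decide whether some delay function lets her win, and to bound the lookahead she needs in that case.

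\subsection{Related Work.}
Hosch and Landweber~\cite{HL} proved decidability for bounded lookahead. Holtmann, Kaiser, and Thomas~\cite{HKT} showed that unbounded lookahead is no more useful than bounded lookahead, and obtained doubly-exponential bounds for both problems. The main theorem of Klein and Zimmermann~\cite[Theorem~4.4]{KZ} places the first problem in $\exptime$ for deterministic parity automata. By a separate argument, they show that lookahead $2^{n^2k+1}$ suffices for $n$ states and $k$ colors~\cite[Theorem~4.8]{KZ}. This replaced the bound $2^{nk+1}$ of an earlier version, whose proof had a gap. They also prove exponential lower bounds on the lookahead and $\exptime$-hardness.

Their upper bounds rest on the \emph{profile} of an input word, which records, for all pairs of states, the maximal colors of the runs between them. The input player picks profiles that have infinitely many witnesses, and strategies are transferred by exchanging witnesses of different lengths. Winter and Zimmermann~\cite{WZ} turned this method into a general framework, and Zimmermann~\cite{Z} adapted it to approximate the minimal lookahead. Filiot and Winter~\cite{FW} treat the larger class of deterministic rational specifications. Their game is the closest to ours: the input arrives letter by letter, the output player may skip her turn, and a vertex stores the profiles of two consecutive parts of the input.

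\subsection{Our Contribution.}
We prove both upper bounds using a game without profiles. The input player asks whether the run currently is in a given set of states, with a given maximal color. He then supplies letters until the output player answers. A vertex only has to store what would be known after a yes and what would be known after a no, i.e., two states of a powerset automaton, together with the color in question.

Each direction of the correctness proof has one idea. If the output player wins the delay game, she waits until she knows the true answer and gives it. If she wins the game of questions, she questions her own strategy and finds a run by elimination. Both directions leave the input word unchanged.

Compared with~\cite{KZ}, this removes the equivalence on words, the witness languages and their infiniteness test, the exchange of witnesses, the appeal to~\cite{HKT}, and the second proof for the lookahead. Compared with~\cite{FW}, it removes the profiles and their product. The one added step is the choice of questions, which takes a paragraph in the proof of Lemma~\ref{lem_elimination}.

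Profiles are also the source of the quadratic exponent. Without them, we recover the withdrawn bound $2^{nk+1}$ up to a constant factor in the exponent (see Figure~\ref{fig_results}). We are not aware of an earlier proof of such a bound.

\begin{figure}[h]
\centering
\begin{tabular}{lll}
\toprule
 & abstraction of the lookahead & sufficient lookahead\\
\midrule
Klein and Zimmermann & profiles & $2^{n^2k+1}$\\
Theorem~\ref{thm_main} & two subsets & $(2nk+1)4^{nk}$\\
\bottomrule
\end{tabular}
\caption{Upper bounds for $n$ states and $k$ colors.}
\label{fig_results}
\end{figure}

Several ingredients are borrowed. The powerset construction that tracks the maximal color is that of~\cite{KZ}, and waiting moves appear in~\cite{FW,HLL}. Sets of states as knowledge go back to Reif~\cite{R}, and lookahead is related to late information for the opponent in~\cite{FWZ}. That pairs of subsets might replace Boolean matrices was suggested by Paz's work on products of stochastic matrices~\cite{P}.

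The new proof is in Section~\ref{sec_upper}, which depends only on Section~\ref{sec_prelim}. Section~\ref{sec_lower} gives short versions of the lower-bound constructions of~\cite{KZ}, so that $\exptime$-completeness and tightness are proved here as well. The ideas in that section are due to Klein and Zimmermann.

\section{Preliminaries}
\label{sec_prelim}

Positions in words are counted from $0$. For an infinite word $\alpha$, we write $\alpha[s,t)$ for $\alpha(s)\cdots\alpha(t-1)$.

\subsection{Automata}
A deterministic parity automaton $\aut = (Q,\SigmaI\times\SigmaO,q_I,\delta,\col)$ has a finite set $Q$ of states, an initial state $q_I$, a total transition function $\delta\colon Q\times(\SigmaI\times\SigmaO)\to Q$, and a coloring $\col\colon Q\to\nats$. Its number of colors is $|\col(Q)|$. Its run on $\binom{\alpha}{\beta}$ is given by $\rho(0)=q_I$ and $\rho(t+1)=\delta\big(\rho(t),\binom{\alpha(t)}{\beta(t)}\big)$. A run is accepting if the largest color it sees infinitely often is even, and $L(\aut)$ consists of the words with an accepting run. In a \emph{safety} automaton, all states have color~$2$, except for a rejecting sink of color~$3$.

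A \emph{path} on $u\in\SigmaI^*$ is a sequence $q_0\cdots q_{|u|}$ of states such that, for some $v\in\SigmaO^{|u|}$, we have $q_{j+1}=\delta\big(q_j,\binom{u(j)}{v(j)}\big)$ for all $j<|u|$. We say that $v$ \emph{induces} the path. A path may start in any state.

\subsection{Games with Delay}
A delay function is a map $f\colon\nats\to\nats\setminus\set{0}$. It is called constant if $f(j)=1$ for all $j>0$. Let $L\subseteq(\SigmaI\times\SigmaO)^\omega$. In round $j=0,1,2,\ldots$ of the game $\delaygame{L}$, Player~$I$ appends $f(j)$ letters to the input $\alpha$, and then Player~$O$ picks the output letter $\beta(j)$. She wins the play if $\binom{\alpha}{\beta}\in L$. Thus, a strategy for her determines $\beta(j)$ from the first $f(0)+\cdots+f(j)$ letters of $\alpha$. For constant $f$, these are the first $f(0)+j$ letters. A player wins a game if he or she has a strategy that wins all plays consistent with it.

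\subsection{Parity Games}
A parity game is played on a finite directed graph without dead ends, starting in an initial vertex. Each vertex belongs to one of the players, who picks the next move there. Moves carry colors, and Player~$O$ wins a play if the largest color occurring infinitely often is even. Subdividing the edges yields the usual version with colored vertices. A strategy is positional if its moves depend only on the current vertex. The upper bounds use no external result but the following.

\begin{prop}[\cite{EJ,M,Zie}]
\label{prop_parity}
If Player~$O$ wins a parity game, then she has a positional winning strategy. The winner of a parity game of size $s$ with $h$ colors can be determined in time $s^{\mathcal{O}(h)}$.
\end{prop}

\section{Lower Bounds for Safety Conditions}
\label{sec_lower}

This section recalls why exponential bounds are the best one can hope for. We begin with the lookahead.

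\begin{thm}[\cite{KZ}]
\label{thm_lowerlook}
For every $n\ge 1$, there is a safety automaton $\aut_n$ with $\mathcal{O}(n)$ states such that Player~$O$ wins $\delaygame{L(\aut_n)}$ if $f(0)\ge 2^n$, and Player~$I$ wins it otherwise.
\end{thm}

\begin{proof}
A \emph{$j$-pair} in a word over $\set{1,\ldots,n}$ is an infix $jvj$ such that all letters of $v$ are smaller than $j$. A word without pairs contains $n$ at most once. By induction on $n$, it is therefore shorter than $2^n$. The word $z_n$ defined by $z_1=1$ and $z_{j+1}=z_j\,(j+1)\,z_j$ has no pair and has length $2^n-1$.

Let $\SigmaI=\SigmaO=\set{1,\ldots,n,\#}$. If $\beta(0)$ is a number $j$, then Player~$O$ loses exactly if $\#$ occurs in $\alpha$ before any $j$-pair is complete. If $\beta(0)=\#$, then she loses exactly if an $n$-pair is complete before any $\#$ occurs. A safety automaton checks this with two states for each value of $\beta(0)$, an initial state, and two sinks.

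Let $f(0)\ge 2^n$. If the first move of Player~$I$ has no $\#$, then it has a $j$-pair for some $j$, and Player~$O$ wins by picking $j$. Otherwise, she wins by picking $n$ if an $n$-pair precedes the first $\#$, and by picking $\#$ if not. For $f(0)<2^n$, Player~$I$ opens with a prefix of $z_n$. He wins by continuing with $\#^\omega$ against a number and with $n^\omega$ against~$\#$.
\end{proof}

Next, we turn to the decision problem.

\begin{thm}[\cite{KZ}]
\label{thm_hard}
It is $\exptime$-hard to decide, for a safety automaton $\aut$, whether Player~$O$ wins $\delaygame{L(\aut)}$ for some $f$.
\end{thm}

\begin{proof}
Every language in $\exptime$ is accepted by an alternating polynomial space Turing machine~\cite{CKS}. Fix such a machine and an input $x$. We encode configurations as words of polynomial length $\ell$ over an alphabet $\Lambda$, with the state written into the scanned cell. We may assume that every configuration has two successors, numbered $0$ and $1$, and that halting configurations are their own successors. For bits $e$ and $u$, let $\mathrm{succ}(w,e,u)$ be successor $e$ of $w$ if $w$ is existential, and successor $u$ otherwise. Its $j$-th letter is a function of $e$, $u$, and the letters of $w$ at distance at most one from position $j$. Extending this local rule arbitrarily defines $\mathrm{succ}$ for all $w\in\Lambda^\ell$.

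Let $\SigmaI=\Lambda\times\set{0,1,\bot}$ and $\SigmaO=\set{0,\ldots,\ell-1}\times\set{0,1}$, and cut input and output into blocks of length $\ell$. In block $i$, let $w_i\in\Lambda^\ell$ be formed by the first components of the input, let $e_i$ be the second component of the last input letter, and let $(j_i,b_i)$ be the first output letter. Put $u_i=u_{i-1}$ if $i>0$ and $e_{i-1}=\bot$, and $u_i=b_i$ otherwise. The word expected next is $w_i'=w_i$ if $e_i=\bot$, and $w_i'=\mathrm{succ}(w_i,e_i,u_i)$ otherwise.

The automaton tests whether $w_0$ is the initial configuration and whether each $w_{i+1}$ agrees with $w_i'$ at position $j_i$. At the end of a block that fails its test, it enters an accepting sink. At the end of a block that passes its test and contains the accepting state of the machine, it enters the rejecting sink. It stores a constant number of positions, letters, and bits, so it can be built in polynomial time.

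Suppose that $x$ is rejected, and let $f$ be constant with $f(0)=2\ell$. When picking $(j_i,b_i)$, Player~$O$ knows the input blocks $i$ and $i+1$. She picks $b_i$ according to a strategy of the universal player that avoids accepting configurations, and picks for $j_i$ a position where $w_{i+1}$ and $w_i'$ differ, if there is one. The first unexpected block, if any, fails its test, and no earlier block is accepting. Hence, she wins.

Suppose that $x$ is accepted, and let $f$ be arbitrary. Player~$I$ starts with the initial configuration and always writes the expected word. Using $\bot$, he repeats each new configuration until he has seen Player~$O$'s bit for it. Then he picks $e_i$ according to a winning strategy of the existential player. No test fails and an accepting configuration appears, so he wins.
\end{proof}

\section{Upper Bounds for Parity Conditions}
\label{sec_upper}

We now prove the main theorem. Together with Theorem~\ref{thm_hard}, it shows that solving delay games is $\exptime$-complete for safety and for parity conditions.

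\begin{thm}
\label{thm_main}
Let $\aut$ be a deterministic parity automaton with $n$ states and $k$ colors.
\begin{enumerate}
\item One can decide in exponential time whether Player~$O$ wins $\delaygame{L(\aut)}$ for some delay function~$f$.
\item If she does, then she wins for a constant delay function $f$ with
\[ f(0)\le\min\big\{(2nk+1)\,4^{nk},\ 2^{n^2k+1}\big\}. \]
\end{enumerate}
\end{thm}

After adding $2$ to every color, we may assume that all colors of $\aut$ are at least $2$. The \emph{token} of a path is the pair of its last state and its maximal color. All tokens belong to
\[ T=\set{(q,c)\in Q\times\col(Q)\mid c\ge\col(q)}, \]
and we put $m=|T|\le nk$. For $X\subseteq T$ and $a\in\SigmaI$, let
\[ X\cdot a=\Big\{\big(q',\max\set{c,\col(q')}\big)\ \Big|\ (q,c)\in X,\ b\in\SigmaO,\ q'=\delta\big(q,\tbinom{a}{b}\big)\Big\}. \]
If $X$ is the set of tokens of some paths on $u$, then $X\cdot a$ is the set of tokens of their extensions to paths on $ua$. If $X$ is non-empty, so is $X\cdot a$.

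The parity game $\game(\aut)$ is played in \emph{stages}. Each stage begins with a non-empty set $S\subseteq T$, initially $\set{(q_I,\col(q_I))}$, and proceeds as follows.
\begin{enumerate}
\item Player~$I$ asks a \emph{question} $(P,c)$ with $\emptyset\ne P\times\set{c}\subseteq S$. This defines the sets
\[ Y=\set{(q,\col(q))\mid q\in P} \qquad\text{and}\qquad N=S\setminus(P\times\set{c}). \]
\item Player~$I$ picks a letter $a\in\SigmaI$, and $(Y,N)$ is replaced by $(Y\cdot a,N\cdot a)$.
\item Player~$O$ makes one of three moves.
\begin{itemize}
\item She \emph{waits}, with color $1$. The stage continues at Step~2.
\item She \emph{denies}, with color $2$, which requires $N\ne\emptyset$. The next stage begins with $S=N$.
\item She \emph{confirms}, with color $c$. The next stage begins with $S=Y$.
\end{itemize}
\end{enumerate}
The moves of Player~$I$ have color $1$. The vertices are the sets $S$ for Step~1 and one copy of the triples $(Y,N,c)$ for each of Steps~2 and~3.

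Intuitively, the question is whether the token of the run lies in $P\times\set{c}$ at the moment of asking. A confirmation reports the color $c$ and restarts the tracking of colors from that moment.

The letters picked during a play form an infinite word $\alpha$. By \emph{time} we mean the number of letters picked so far. The first question is necessarily $(\set{q_I},\col(q_I))$, and it cannot be denied. Consider a later stage that begins at time $t$, and let $(P,c)$ be the last confirmed question, asked at time $s$. A \emph{candidate} is a path on $\alpha[s,t)$ that starts in $P$ and has not been ruled out since. Here, a denied question $(P',c')$, asked at a time $t'$ with $s<t'<t$, \emph{rules out} the paths whose prefix on $\alpha[s,t')$ has its token in $P'\times\set{c'}$.

\begin{rem}
\label{rem_game}
Every play of $\game(\aut)$ has the following properties.
\begin{enumerate}
\item When a stage other than the first begins, $S$ is the set of tokens of the candidates. Indeed, after a confirmation, $S$ consists of the tokens of all paths on $\alpha[s,t)$ that start in $P$. A stage ending in a denial removes the tokens of the candidates it rules out, and extends the other candidates in all possible ways.
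\item Suppose that infinitely many questions $(P_0,c_0),(P_1,c_1),\ldots$ are confirmed, and that they were asked at times $0=t_0<t_1<\cdots$. Let $\rho$ be a run such that $\rho(t_i)\cdots\rho(t_{i+1})$ has maximal color $c_{i+1}$ for every $i$. Then Player~$O$ wins the play if and only if $\rho$ is accepting. Indeed, as $c_i\ge 2$, the largest color seen infinitely often is $\limsup_i c_i$ in both.
\end{enumerate}
\end{rem}

First, we show that a winning strategy for any delay function lets Player~$O$ win by telling the truth.

\begin{lem}
\label{lem_truth}
If Player~$O$ wins $\delaygame{L(\aut)}$ for some $f$, then she wins $\game(\aut)$.
\end{lem}

\begin{proof}
Player~$O$ feeds the letters of $\alpha$ to her winning strategy for $\delaygame{L(\aut)}$. This yields an output $\beta$ and an accepting run $\rho$ on $\binom{\alpha}{\beta}$, and she learns each prefix of $\rho$ after finitely many letters.

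She confirms the first question. Let a later question $(P,c)$ be asked at time $t$, and let $s$ be the time at which the last confirmed question was asked. She waits until she knows $\rho(s)\cdots\rho(t)$. Then she confirms if the token of this path is in $P\times\set{c}$, and denies otherwise. By induction over the stages, this path is a candidate. So, if she denies, its token was put into $N$ in Step~1, and the denial is legal.

Every question is answered. If only finitely many are confirmed, the largest color seen infinitely often is $2$, and she wins. Otherwise, she wins by Remark~\ref{rem_game}.2.
\end{proof}

For the converse, Player~$O$ asks the questions herself.

\begin{lem}
\label{lem_elimination}
If Player~$O$ wins $\game(\aut)$, then she wins $\delaygame{L(\aut)}$ for the constant delay function with $f(0)=(2m+1)4^m$.
\end{lem}

\begin{proof}
Fix a positional winning strategy $\sigma$ for her in $\game(\aut)$. In a play consistent with $\sigma$, \emph{every stage has at most $4^m$ letters}. Otherwise, one of her vertices $(Y,N,c)$ would occur twice in the same stage. By repeating the letters in between, Player~$I$ could make $\sigma$ wait forever and lose.

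Given the input $\alpha$ of the delay game, Player~$O$ simulates a play of $\game(\aut)$ whose letters are those of $\alpha$ and whose answers are given by $\sigma$. She chooses the questions as follows. The \emph{rank} of a path is the pair of its \emph{first} state and its maximal color. Ranks belong to $T$, and we compare them lexicographically, using any order on $Q$. Extending a path never lowers its rank. In each stage after the first, she takes the least rank $(p,c)$ of a candidate and asks $(P,c)$, where $P$ is the set of last states of the candidates of that rank. This is legal by Remark~\ref{rem_game}.1. A denial rules out all candidates of rank $(p,c)$, so it strictly increases the least rank. As there are only $m$ ranks, \emph{every confirmation is followed by another within $m$ stages}.

Let $(P_0,c_0),(P_1,c_1),\ldots$ be the confirmed questions, asked at times $0=t_0<t_1<\cdots$, and let $(p_i,c_{i+1})$ be the rank that gave rise to $(P_{i+1},c_{i+1})$. The candidates of that stage start in $P_i$, so $p_i\in P_i$ for all $i$, and in particular $p_0=q_I$. By the choice of $P_{i+1}$, its element $p_{i+1}$ is the last state of a path on $\alpha[t_i,t_{i+1})$ that starts in $p_i$ and has maximal color $c_{i+1}$. Player~$O$ takes as $\beta[t_i,t_{i+1})$ the lexicographically least word inducing such a path. These paths make up the run on $\binom{\alpha}{\beta}$, which is accepting by Remark~\ref{rem_game}.2.

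Finally, we check that she knows her output in time. The word $\beta[t_i,t_{i+1})$ is determined once $(P_{i+2},c_{i+2})$ has been confirmed. Counted from time $t_i$, this takes at most $1+m+m$ stages, and thus at most $(2m+1)4^m=f(0)$ letters. These letters are available to her in round $t_i$ of the delay game.
\end{proof}

It remains to count vertices and to compare the bounds.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By the two lemmas, Player~$O$ wins $\delaygame{L(\aut)}$ for some $f$ if and only if she wins $\game(\aut)$. This game has at most $2^m+2k4^m$ vertices and at most $k+2$ colors, and its moves are computed directly from $\delta$. By Proposition~\ref{prop_parity}, it can be built and solved in time $2^{\mathcal{O}(nk^2)}$ times a polynomial in the length of the description of $\aut$. As $k\le n$, this proves the first claim.

The lemmas also show that $f(0)=(2m+1)4^m\le(2nk+1)4^{nk}$ suffices. For $n\ge 3$, this is at most $2^{3nk+1}\le 2^{n^2k+1}$. For $n=k=2$, we have $m=3$ and $f(0)=448\le 2^9$. In the remaining cases $k=1$, so $\aut$ accepts all words or none, and $f(0)=1$ suffices.
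\end{proof}

\section{Conclusion}

A parity game on pairs of subsets decides the winner of a delay game with a parity condition. Its correctness proof shows at the same time that arbitrary delay functions can be replaced by constant ones, and that lookahead $2^{\mathcal{O}(nk)}$ suffices. In view of Theorem~\ref{thm_lowerlook}, the lookahead needed in the worst case is $2^{\Theta(n)}$ for safety automata and for parity automata with any fixed number $k\ge 2$ of colors.

We have not tried to optimize the dependence on $k$. The lower bound uses only two colors, so it leaves open whether lookahead $2^{\mathcal{O}(n)}$ suffices regardless of their number.

\end{document}
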